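\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{upper}}

\newcommand{\K}{\mathbf{K}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\wh}{\widehat}

\title[Non-tame classes of abelian groups with amalgamation]{Non-tame abstract elementary classes of abelian groups with amalgamation}
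\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all infinite cardinals $\sigma,\kappa$ with $2^\kappa\le 2^\sigma$, we construct an abstract elementary class of torsion-free abelian groups with pure embeddings and L\"owenheim--Skolem number $\sigma$ which is $\kappa$-tame but not $(<\kappa)$-tame. It is stable and has amalgamation, joint embedding and no maximal models. This strengthens the two main theorems of Herden, Mazari-Armida and Walton.

Conversely, every abstract elementary class of torsion-free abelian groups with pure embeddings, amalgamation and L\"owenheim--Skolem number $\sigma$ is $2^\sigma$-tame, and under diamond principles the condition $2^\kappa\le2^\sigma$ is necessary. Whether all such classes with $\sigma=\aleph_0$ are $\aleph_0$-tame is independent of ZFC, and even of ZFC${}+{}$GCH.
\end{abstract}

\maketitle

\section{Introduction}

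An abstract elementary class (AEC) \cite{Sh87} is a class of structures, with a notion of strong substructure, that is closed under unions of chains and satisfies a downward L\"owenheim--Skolem theorem. Types in an AEC are defined through embeddings, so distinct types over a model may agree on every small set of parameters. The AEC is \emph{$(<\kappa)$-tame} if distinct types always differ on fewer than $\kappa$ parameters, and \emph{$\kappa$-tame} if they differ on at most $\kappa$ parameters. The notion is due to Grossberg and VanDieren \cite{GV}. It is usually applied together with amalgamation (see \cite{BV}), so one would like to know how far it can fail when amalgamation holds.

Many classes of modules with pure embeddings have amalgamation and are $(<\aleph_0)$-tame \cite{KM}, \cite{Ma23}. Non-tame AECs were constructed in \cite{HS}, \cite{BK}, \cite{BS}, \cite{BU}. Some have amalgamation, but all use languages designed for the purpose.

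The first examples in the language of abelian groups are due to Herden, Mazari-Armida and Walton \cite{HMW}. Their class $\K_1$ has $\LS(\K_1)=\aleph_0$, is $\aleph_0$-tame but not $(<\aleph_0)$-tame, and is stable exactly in the cardinals $\lambda=\lambda^{\aleph_0}$. For regular uncountable $\mu$ below the first measurable cardinal, their class $\K_2(2^\mu)$ has L\"owenheim--Skolem number $2^\mu$ and is not $(<\mu)$-tame; they ask whether it is $\mu$-tame. Both classes fail amalgamation and joint embedding, and both are ordered by a relation stronger than the pure subgroup relation $\le_p$. We remove these restrictions.

\begin{thmA}
Let $\sigma,\kappa$ be infinite cardinals with $2^\kappa\le2^\sigma$. There is an AEC $\K=(K,\le_p)$ of torsion-free abelian groups with $\LS(\K)=\sigma$ such that:
\begin{enumerate}
\item $\K$ is not $(<\kappa)$-tame, and this is witnessed in every cardinality $\lambda\ge\kappa+\sigma$.
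\item $\K$ is $\kappa$-tame.
\item For $\lambda\ge\sigma$, $\K$ is stable in $\lambda$ if and only if $\lambda=\lambda^{\aleph_0}\ge2^\kappa$.
\item $\K$ has amalgamation, joint embedding and no maximal models.
\item If $\kappa\le\sigma$, then $\K$ admits intersections.
\end{enumerate}
\end{thmA}

The case $\sigma=\kappa=\aleph_0$ gives a class with the properties of $\K_1$ listed above, now with amalgamation, joint embedding and pure embeddings. The case $\sigma=\kappa=\mu$ improves on $\K_2(2^\mu)$ in further ways. The cardinal $\mu$ is arbitrary, the L\"owenheim--Skolem number is $\mu$, and the class is stable and $\mu$-tame.

Our second theorem is a converse.

\begin{thmB}
Let $\K=(K,\le_p)$ be an AEC of torsion-free abelian groups with amalgamation, and let $\theta=2^{\LS(\K)}$.
\begin{enumerate}
\item $\K$ is $\theta$-tame.
\item If $\theta$ is regular and $\diamondsuit_S$ holds for every stationary $S\subseteq\theta$, then $\K$ is $(<\theta)$-tame.
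\end{enumerate}
\end{thmB}

Under the hypothesis of (2), for instance if $V=L$, the range of cardinals in Theorem \ref{main} is therefore optimal. That hypothesis cannot be replaced by GCH (Theorem \ref{gch}). In particular, ZFC does not decide whether amalgamation implies $\LS(\K)$-tameness for these classes (Corollary \ref{cor}).

Several ideas come from earlier work. We code systems of equations by affine copies of groups, as in \cite{HS}, \cite{BS}, \cite{BU}. From \cite{HMW} we take the idea that adding one element to a model should force it to contain much more. The passage to abelian groups uses the classical rigid systems of \cite{Co}, \cite{Sh74}, \cite{GM} and the usual marking of subgroups by divisibility. The proof of Theorem \ref{upper}(2) adapts arguments of Shelah \cite{Sh74} on Whitehead groups and of Eklof and Fuchs \cite{EF} on Baer modules.

Section \ref{prelim} collects background. Section \ref{examples} contains the construction, and Section \ref{bounds} contains the converse and the independence result.

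\section{Preliminaries}\label{prelim}

Our general references are \cite{Fu} for abelian groups, \cite{EM} for set-theoretic algebra and \cite{Ba} for AECs.

\subsection*{Abelian groups}
All groups are abelian. We view a torsion-free group $G$ and its localizations $G_{(p)}$ inside $\Q G=\Q\otimes G$, so that $G=\bigcap_pG_{(p)}$. We write $p^\omega G=\bigcap_np^nG$. A homomorphism $G\to H$ of reduced torsion-free groups is a pure embedding if and only if $G/pG\to H/pH$ is injective for every prime $p$.

We use the following standard properties of the $\Z$-adic completion $\wh G=\prod_p\wh G_p$ of a reduced torsion-free group $G$. It is a module over $\wh\Z=\prod_p\Z_p$ in which $G$ is pure and dense. Homomorphisms extend uniquely to completions, and the extensions are $\wh\Z$-linear. The completion of a pure subgroup of $G$ is its closure in $\wh G$, and is pure in $\wh G$. If $B\subseteq G$ lifts a basis of $G/pG$, then $\wh G_p$ is the completion of the free $\Z_p$-module on the $p$-components of $B$. An element of $\wh G_p\setminus p\wh G_p$ generates a $\Z_p$-module which is a direct summand.

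\begin{fact}[\cite{GM}, extending \cite{Co} and \cite{Sh74}]\label{rigid}
For every infinite cardinal $\sigma$ there is a $\Q$-vector space of dimension $\sigma$ with four subspaces such that the only linear endomorphisms preserving all four are the scalars.
\end{fact}

\begin{lemma}\label{F}
For every infinite $\sigma$ there is a free group $F$, with basis $\{f\}\cup\{f_\xi:\xi<\sigma\}$ and subgroups $F^1,\dots,F^8$, such that:
\begin{enumerate}
\item each $F/F^k$ is free, with a basis containing $f+F^k$;
\item every linear endomorphism of $\Q F$ preserving all $\Q F^k$ is a scalar.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $W$ and subspaces $W_3,\dots,W_6$ from Fact \ref{rigid}, and put $W_0=W_1=W_2=W$. Let $Z$ be the group generated by a basis of $W$, and let $e$ be a member of that basis. Put $F=\bigoplus_{i\le6}(Z\cap W_i)$ and $f=(e,e,-e,0,0,0,0)$. Let the $F^k$ be the seven summands and the kernel of the sum map $F\to Z$. Then $f$ belongs to a basis of $F$, and (1) holds. A map as in (2) has the form $\bigoplus\phi_i$ with $\phi_i=\phi_0\restr W_i$, so it is a scalar.
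\end{proof}

\subsection*{Abstract elementary classes}
An isomorphism-closed class $K$ of torsion-free groups gives an AEC $\K=(K,\le_p)$ exactly when it is closed under unions of pure chains and there is an infinite $\sigma$ with the following property: every subset $A$ of every $M\in K$ lies in a pure subgroup $M_0\in K$ of $M$ with $|M_0|\le|A|+\sigma$. The least such $\sigma$ is $\LS(\K)$. The class \emph{admits intersections} if the intersection of any nonempty family of strong submodels of a model is a strong submodel.

Assume $\K$ has amalgamation. Then $a_1\in N_1$ and $a_2\in N_2$ have the same \emph{(Galois) type} over $A\subseteq N_1\cap N_2$ if and only if there are pure embeddings $h_i:N_i\to N\in K$ that agree on $A$ and satisfy $h_1(a_1)=h_2(a_2)$. Tameness refers to types over models. The class is \emph{stable in $\lambda$} if there are at most $\lambda$ types over each model of size $\lambda$. We call two elements of a group \emph{conjugate over $A$} if an automorphism fixing $A$ pointwise maps one to the other.

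\begin{fact}\label{monster}
Let $\K$ have amalgamation and let $\chi\ge\LS(\K)$. Every model has an extension $\fC$ such that:
\begin{enumerate}
\item every $\K$-embedding into $\fC$ of a strong submodel of $\fC$ of size at most $\chi$ extends to an automorphism;
\item elements of $\fC$ with the same type over a set of size at most $\chi$ are conjugate over that set.
\end{enumerate}
\end{fact}

This is the usual monster model, the union of a continuous chain of length $\chi^+$. At each step one amalgamates all extensions of size at most $\chi$ of submodels of the current model, and extends each isomorphism between its submodels to one whose domain and range contain it.

\subsection*{Torsion-free groups with pure embeddings}
Let $\T$ be the class of reduced torsion-free $\Z_{(2)}$-modules with pure embeddings.

\begin{fact}\label{T}
$\T$ is a $(<\aleph_0)$-tame AEC with $\LS(\T)=\aleph_0$. It admits intersections and has amalgamation, joint embedding and no maximal models. For infinite $\lambda$, there are at most $\lambda^{\aleph_0}$ types over a model of size at most $\lambda$, with equality for the free $\Z_{(2)}$-module of rank $\lambda$.
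\end{fact}

\begin{proof}
The class is closed under pure subgroups, unions of pure chains and direct sums. To amalgamate, take a torsion-free amalgam, localize at $2$, and factor out the divisible part. By \cite[Proposition 2.18]{Va}, types are determined by pure closures, so they are the same as in the class of all torsion-free groups. That class is $(<\aleph_0)$-tame \cite[Lemma 4.6]{Ma20} and stable in $\lambda^{\aleph_0}$ \cite[Theorem 0.3]{BET}. Finally, distinct elements of $\wh M$ have distinct types over $M$.
\end{proof}

\section{Failure of $(<\kappa)$-tameness}\label{examples}

Let $\sigma,\kappa$ be infinite cardinals and let $R$ be $\Z$ or $\Z[1/2]$. Our classes are built from the following data.

\begin{defin}\label{system}
A \emph{$(\sigma,\kappa)$-system} over $R$ consists of an $R$-module $G$, epimorphisms $\gamma_u:G\to G_u$ $(u\in I)$ onto free $R$-modules, and a family $\cS$ of subsets of $I$, such that $|I|=\kappa\le2^\sigma$, $|G_u|\le2^\sigma$, and:
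\begin{enumerate}
\item[(a)] $I\in\cS$, and $\cS$ is closed under unions of chains.
\item[(b)] If $T\subseteq S\in\cS$, there is $S'\in\cS$ with $T\subseteq S'\subseteq S$ and $|S'|\le|T|+\sigma$.
\item[(c)] For $S\in\cS$, a system of equations $\gamma_u(g)=s_u$ $(u\in S)$ has a solution $g\in G$ whenever each finite subsystem does.
\item[(d)] There are $S_0\in\cS$, $*\in I$ and $v\in G_*$ such that the system
\[\gamma_*(g)=v,\qquad\gamma_u(g)=0\quad(u\in S_0)\]
has no solution, but each subsystem of size less than $\kappa$ has one.
\end{enumerate}
\end{defin}

The goal of the section is the next theorem.

\begin{theorem}\label{main}
If $2^\kappa\le2^\sigma$, there is an AEC $\K=(K,\le_p)$ of torsion-free groups with $\LS(\K)=\sigma$ such that:
\begin{enumerate}
\item $\K$ is not $(<\kappa)$-tame, and this is witnessed in every cardinality $\lambda\ge\kappa+\sigma$.
\item $\K$ is $\kappa$-tame.
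\item For $\lambda\ge\sigma$, $\K$ is stable in $\lambda$ if and only if $\lambda=\lambda^{\aleph_0}\ge2^\kappa$.
\item $\K$ has amalgamation, joint embedding and no maximal models.
\item If $\kappa\le\sigma$, then $\K$ admits intersections.
\end{enumerate}
\end{theorem}

\begin{prop}\label{exists}
If $2^\kappa\le2^\sigma$, there is a $(\sigma,\kappa)$-system over $R$.
\end{prop}

\begin{proof}
Let $\epsilon:A\to R^\kappa$ be an epimorphism with $A$ free of rank $2^\kappa$. Let $B\le R^\kappa$ be the free module of finitely supported vectors with coordinate sum $0$. Put $G=A\oplus B$, $I=\kappa\sqcup\{*,\circ\}$ and
\[\gamma_*(s,t)=s,\qquad\gamma_\circ(s,t)=t,\qquad\gamma_i(s,t)=\epsilon(s)_i+t_i\in R\quad(i<\kappa).\]
Let $\cS$ consist of the sets $S\subseteq I$ such that $*\in S$ implies $\circ\in S$. Conditions (a) and (b) are clear.

For (c), if $*\in S$, the equations indexed by $*$ and $\circ$ determine $g$, which then satisfies every other equation. If $*\notin S$, any system can be solved by choosing first $t$ and then $s$.

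For (d), let $\delta_i\in R^\kappa$ be the $i$th unit vector, put $S_0=\kappa$, and choose $v$ with $\epsilon(v)=\delta_0$. A solution would have $t=-\delta_0\notin B$. However, $(v,\delta_i-\delta_0)$ satisfies all equations except the one indexed by $i$.
\end{proof}

Now fix an arbitrary $(\sigma,\kappa)$-system and a basis $E_u$ of each $G_u$. Form the free module
\[U=Rz\oplus\bigoplus_{u\in I}(G_u\oplus Rx_u).\]
For $g\in G$, let $\tau_g$ be the automorphism of $U$ that fixes $z$ and all $G_u$ pointwise and sends $x_u$ to $x_u+\gamma_u(g)$. This is an action of $G$. For finite nonempty $t\subseteq I$ put $x_t=\sum_{u\in t}x_u$ and $\gamma_t=\sum_{u\in t}\gamma_u:G\to U$.

\begin{defin}\label{adm}
A submodule $P=Rz\oplus\bigoplus_uP_u$ of $U$ is \emph{admissible} if:
\begin{enumerate}
\item each $P_u$ is generated by a subset of $E_u$ and at most one element of $x_u+G_u$;
\item $S(P):=\{u:P_u\not\subseteq G_u\}$ belongs to $\cS$;
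\item $P$ meets the orbit of $x_t$ for each finite nonempty $t\subseteq S(P)$;
\item if $\kappa\le\sigma$, then $P$ contains every $G_u$ of size at most $\sigma$.
\end{enumerate}
\end{defin}

The module $U$ is admissible. Admissible submodules are pure, and they are closed under unions of chains and under the maps $\tau_g$.

Let $J\subseteq U$ consist of $z$, all $e$ and $e+z$ with $e\in\bigcup_uE_u$, and all $x_t$ and $x_t+z$. For $j\in J$ let $U(j)$ be the submodule generated by the orbit of $j$. Thus $U(j)=Rj\oplus\gamma_t[G]$ if $j\in\{x_t,x_t+z\}$, and $U(j)=Rj$ otherwise. For admissible $P$ put
\[P(j)=\begin{cases}0&\text{if $\kappa>\sigma$, $j\in\{x_t,x_t+z\}$ and $t\not\subseteq S(P)$,}\\P\cap U(j)&\text{otherwise.}\end{cases}\]
Then $P=\sum_jP(j)$. Form the external direct sums $V=\bigoplus_jU(j)$ and $V_P=\bigoplus_jP(j)$, and let $\Sigma:V\to U$ be the sum map.

Take $F$ from Lemma \ref{F}. Since $|J|\le2^\sigma$, there are sets $X_j\subseteq\sigma$ $(j\in J)$, none contained in another. Let $F_j=\langle f_\xi:\xi\in X_j\rangle$.

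\begin{defin}
Let $L=F\otimes V$ and
\[L^k=F^k\otimes V\quad(k\le8),\qquad L^9=\bigoplus_jF_j\otimes U(j),\qquad L^{10}=f_0\otimes\ker\Sigma.\]
Fix distinct primes $p_1,\dots,p_{10}>3$. Inside $\Q L$ put
\[N=L+\sum_{k=1}^{10}\Z[1/p_k]L^k,\qquad N_P=N\cap\Q(F\otimes V_P).\]
Let $\K_0=(K_0,\le_p)$, where $K_0$ is the class of groups isomorphic to $N_P$ for some admissible $P$.
\end{defin}

Each $N_P$ is a pure $R$-submodule of $N=N_U$ of size $|P|+\sigma$. We have $N_P\subseteq N_Q$ if and only if $P\subseteq Q$, and $P\mapsto N_P$ preserves unions of chains. Each $\tau_g$ acts on $V$ and commutes with $\Sigma$. Hence it induces an automorphism of $N$, also written $\tau_g$, which maps $N_P$ onto $N_{\tau_g[P]}$. For $y\in U(j)$, let $[y]_j$ be the element $f\otimes y$ of the summand $F\otimes U(j)$ of $L$.

\begin{prop}\label{div}\
\begin{enumerate}
\item $p_k^\omega N=N\cap\Q L^k$ for each $k$, and $3^\omega N=0$.
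\item If $y\in\Q V$ and $f\otimes y\in N$, then $y\in V$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $N_{(p_k)}=L_{(p_k)}+\Q L^k$, and $N_{(q)}=L_{(q)}$ for all other primes $q$. Since $L$ and all $L/L^k$ are free $R$-modules, (1) follows. For each $k$ there is $\ell:F\to\Z$ such that $\ell(f)=1$ and $\ell\otimes1$ vanishes on $L^k$. Applying these maps to $f\otimes y$ shows that $y\in V_{(q)}$ for every prime $q$, which gives (2).
\end{proof}

Both amalgamation and the failure of tameness come from the next result.

\begin{theorem}\label{emb}
Every pure embedding $h:N_P\to N$ is the restriction of $c\tau_g$ for some unit $c\in R$ and some $g\in G$.
\end{theorem}

\begin{proof}
Extend $h$ linearly to $\Q N_P$. By Proposition \ref{div}(1), it maps $\Q N_P\cap\Q L^k$ into $\Q L^k$. For $y\in\Q V_P$ and a linear functional $\ell$ on $\Q V$, the endomorphism $w\mapsto(1\otimes\ell)h(w\otimes y)$ of $\Q F$ preserves all $\Q F^k$, so it is a scalar. Hence $h=1\otimes\phi'$ for a linear map $\phi':\Q V_P\to\Q V$.

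Suppose $y\in P(j)$ and $\phi'(y)$ has nonzero $j'$-component. Preservation of $\Q L^9$ gives $X_j\subseteq X_{j'}$, so $j=j'$. Thus $\phi'$ respects the summands. By preservation of $\Q L^{10}$, it descends along $\Sigma$ to a linear map $\phi:\Q P\to\Q U$. Proposition \ref{div}(2) gives
\[\phi[P(j)]\subseteq U(j)\qquad(j\in J).\]

In particular $\phi(z)=cz$ with $0\ne c\in R$. Since $h$ is pure, $c^{-1}[z]_z\in N$, so $c$ is a unit. Dividing by $c$, we may assume $c=1$. For $e\in P\cap E_u$ we have $\phi(e)\in Re$ and $\phi(e)+z\in R(e+z)$, so $\phi(e)=e$.

Let $t\subseteq S(P)$ be finite and nonempty, and let $y\in P$ lie in the orbit of $x_t$. Then $\phi(y)\in Ry\oplus\gamma_t[G]$ and $\phi(y)+z\in R(y+z)\oplus\gamma_t[G]$. Comparing coefficients of $z$ gives
\begin{equation}\label{orbit}
\phi(y)-y\in\gamma_t[G].
\end{equation}
For $u\in S(P)$, the element $s_u=\phi(y)-y\in G_u$ is the same for all $y\in P\cap(x_u+G_u)$. By \eqref{orbit} and Definition \ref{adm}(3), the system $\gamma_u(g)=s_u$ $(u\in S(P))$ is finitely solvable. By Definition \ref{system}(c) it has a solution $g$, and then $\phi$ agrees with $\tau_g$ on $P$.
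\end{proof}

\begin{lemma}\label{aec}
$\K_0$ is an AEC with amalgamation, joint embedding and $\LS(\K_0)=\sigma$. Every type over $N_P$ is realized in $N$. Two elements of $N$ have the same type over $A\subseteq N$ if and only if some $c\tau_g$ fixing $A$ pointwise maps one to the other.
\end{lemma}

\begin{proof}
Let $M\le_pM'$ be in $K_0$. By Theorem \ref{emb}, every pure embedding $M\to N$ has image of the form $N_Q$ and extends to a pure embedding $M'\to N$. So a pure chain in $K_0$ can be mapped, by transfinite recursion, onto a chain $(N_{P_i})_i$. Its union is isomorphic to $N_{\bigcup_iP_i}$; the same observation carries the recursion through limit stages. Amalgamation, joint embedding and the assertions on types also follow from this extension property and Theorem \ref{emb}.

All models have size at least $\sigma$. Conversely, let $A\subseteq N_P$ and $\nu=|A|+\sigma$. Writing out the members of $A$ involves at most $\nu$ pairs $(j,y)$ with $0\ne y\in P(j)$. By Definition \ref{system}(b), choose $S\in\cS$ with $S\subseteq S(P)$ and $|S|\le\nu$ that contains every $u\in S(P)$ for which $x_u$ occurs in one of these $j$ or $y$. For finite nonempty $t\subseteq S$, choose $y_t\in P$ in the orbit of $x_t$.

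Let $Q$ be generated by $z$, the $y_{\{u\}}$ $(u\in S)$, and at most $\nu$ elements of $P\cap\bigcup_uE_u$, chosen so that $Q$ contains all these $y$ and $y_t$ and satisfies Definition \ref{adm}(4). Then $Q$ is admissible, $A\subseteq N_Q\subseteq N_P$, and $|N_Q|\le\nu$.
\end{proof}

\begin{lemma}\label{tame}
$\K_0$ is $\kappa$-tame. It is not $(<\kappa)$-tame, as witnessed by a model of size at most $\kappa+\sigma$.
\end{lemma}

\begin{proof}
Given an admissible $P$, choose $y_u\in P\cap(x_u+G_u)$ for $u\in S(P)$. If $c\tau_g$ fixes $[z]_z$ and all $[y_u]_{x_u}$, then $c=1$ and $\gamma_u(g)=0$ for $u\in S(P)$, so it fixes $N_P$ pointwise. By Lemma \ref{aec}, $\K_0$ is $\kappa$-tame.

Take $S_0,*,v$ from Definition \ref{system}(d). Let $P$ be generated by $z$, the $x_u$ $(u\in S_0)$, and the $G_u$ required by Definition \ref{adm}(4). Put $a=[x_*]_{x_*}$ and $b=[x_*+v]_{x_*}$. If $c\tau_g$ fixed $N_P$ pointwise and sent $a$ to $b$, then $g$ would solve the system in (d). So $a$ and $b$ have different types over $N_P$.

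A set $A\subseteq N_P$ of size less than $\kappa$ involves fewer than $\kappa$ of the $x_u$ with $u\in S_0$. Choose $g$ with $\gamma_*(g)=v$ and $\gamma_u(g)=0$ for these $u$. Then $\tau_g$ fixes $A$ pointwise and sends $a$ to $b$.
\end{proof}

\begin{prop}\label{int}
If $\kappa\le\sigma$ and the system is that of Proposition \ref{exists}, then $\K_0$ admits intersections.
\end{prop}

\begin{proof}
Let $Q=\bigcap_kQ^k$ with all $Q^k$ admissible. Since $Q^k(j)=Q^k\cap U(j)$ is pure in $U(j)$, we have $\bigcap_kN_{Q^k}=N_Q$ as soon as $Q$ is admissible. For $u\ne*$, the component $Q_u$ is $G_u$ or $G_u\oplus Rx_u$. Also, $Q\cap G_*$ is generated by $E'=Q\cap E_*$. If $Q_*\subseteq G_*$, it follows that $Q$ is admissible.

Otherwise $rx_*+s\in Q$ for some $r\ne0$ and $s\in G_*$. Given $e\in E_*\setminus E'$, choose $k$ with $e\notin Q^k$, and choose $x_*+s_k\in Q^k$ with $s_k\in G_*$. Then $s-rs_k\in Q^k\cap G_*$, so $r$ divides the $e$-coordinate of $s$. Subtracting the $E'$-part of $s$ and dividing by $r$, we find $g$ with $\tau_g(x_*)\in Q$. This gives Definition \ref{adm}(1), and the same $g$ witnesses (3). Each $Q^k$ contains $x_\circ$, which gives (2), and (4) is clear.
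\end{proof}

It remains to add arbitrarily large models.

\begin{proof}[Proof of Theorem \ref{main}]
Build $\K_0$ from the system of Proposition \ref{exists} over $R=\Z[1/2]$. Let $K$ consist of the groups $M=M^0\oplus M^1$ with $M^0\in K_0$ and $M^1$ in $\T$. Then $M^0=2^\omega M$ and $M^1=3^\omega M$. So a pure embedding in $K$ is a pair of pure embeddings, and a type over $A$ is a pair of types over the two projections of $A$.

By Fact \ref{T}, Lemmas \ref{aec} and \ref{tame}, and Proposition \ref{int}, $\K$ is an AEC with $\LS(\K)=\sigma$ satisfying (2), (4) and (5). For (1), add a member of $\T$ of size $\lambda$ to the model from Lemma \ref{tame}.

For (3), there are at most $|N|=2^\kappa+\sigma$ types over any model of $\K_0$. There are at least $2^\kappa$, since the elements $[e]_e$ $(e\in E_*)$ have distinct types. By Fact \ref{T}, the largest number of types over a model of $\K$ of size $\lambda\ge\sigma$ is therefore $2^\kappa+\lambda^{\aleph_0}$.
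\end{proof}

\section{Beyond the L\"owenheim--Skolem number}\label{bounds}

We now bound the failure of tameness in an arbitrary class with amalgamation.

\begin{theorem}\label{upper}
Let $\K=(K,\le_p)$ be an AEC of torsion-free groups with amalgamation, and let $\theta=2^{\LS(\K)}$.
\begin{enumerate}
\item $\K$ is $\theta$-tame.
\item If $\theta$ is regular and $\diamondsuit_S$ holds for every stationary $S\subseteq\theta$, then $\K$ is $(<\theta)$-tame.
\end{enumerate}
\end{theorem}

The proof takes place in the reduced part of a monster model, of which we need only the following properties. The notation of Section \ref{examples} is no longer in force.

\begin{hyp}\label{hyp}
The cardinal $\sigma$ is infinite, $\chi\ge\theta=2^\sigma$, $H$ is a reduced torsion-free group, and $\cF$ is a family of pure subgroups of $H$ such that:
\begin{enumerate}
\item[(F1)] $H\in\cF$, $\cF$ is closed under unions of chains, and $\cF$ contains every pure subgroup of $H$ isomorphic to a member of $\cF$.
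\item[(F2)] If $A\subseteq P\in\cF$, there is $Q\in\cF$ with $A\subseteq Q\subseteq P$ and $|Q|\le|A|+\sigma$.
\item[(F3)] If $P\in\cF$ and $|P|\le\chi$, every pure embedding $P\to H$ extends to an automorphism of $H$.
\end{enumerate}
We also fix $M\in\cF$ with $|M|\le\chi$.
\end{hyp}

Call a set \emph{small} if it has size at most $\sigma$. Let $\cX$ be an elementary submodel of a sufficiently large $V_\Omega$ such that $|\cX|=\theta$, $\theta+1\subseteq\cX$, $H,\cF,M\in\cX$, and $\cX$ is closed under $\sigma$-sequences. Since $\theta^\sigma=\theta$, we may also require $\cX$ to include any given $\theta$ elements of $H$. Put
\[Y=H\cap\cX,\qquad X=\{x\in H:\wh\Z x\subseteq H\}.\]
The subgroup $Y$ is pure, and each of its small subsets lies in a small member of $\cF$ contained in $Y$. The subgroup $X$ is a $\wh\Z$-module and is invariant under automorphisms of $H$. It is pure because $\wh\Z=\Z+n\wh\Z$ for all $n>0$.

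\begin{prop}\label{refl}
For each small $Q\in\cF$ there is an automorphism $\rho$ of $H$ that maps $Q$ into $Y$, fixes $Q\cap Y$ pointwise, and satisfies
\begin{equation}\label{cong}
y\in Q\cap(Y+qH)\ \Longrightarrow\ y-\rho(y)\in qH\qquad(q\text{ prime}).
\end{equation}
For such $\rho$ and every $n<\omega$, the map $(n+1)\id-n\rho$ is a pure embedding on $Q$.
\end{prop}

\begin{proof}
For each $y\in Q\cap(Y+qH)$ choose $y_q\in Y$ with $y-y_q\in qH$. Enumerate $Q$. Its addition table, the positions and values of the elements of $Q\cap Y$, and the list of the $y_q$ are small data, so they belong to $\cX$. By elementarity, $\cX$ contains an enumeration of a pure subgroup with the same table and satisfying the same equations and congruences. Extend the resulting embedding by (F3).

Suppose $y\in Q$ and $y'=(n+1)y-n\rho(y)\in qH$. If $q$ divides $n+1$, then $y'\equiv\rho(y)$ modulo $qH$. Otherwise $y\in Y+qH$, so $y'\equiv y$ by \eqref{cong}. In both cases $y\in qH$.
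\end{proof}

We call $\rho$ a \emph{reflection} of $Q$. The next lemma is the main step: amalgamation forces $H$ to contain many $\Z$-adic limits.

\begin{lemma}\label{limits}\
\begin{enumerate}
\item $H=Y+X$.
\item If a homomorphism $\psi:H\to\wh X$ vanishes on $Y$, then $\psi[H]\subseteq H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x\in H$ and a small $P_0\in\cF$ with $P_0\subseteq Y$. We build an increasing chain of small $P_n\in\cF$ inside $Y$ and elements $u_n\in P_n$, starting with $u_0=0$. Given $P_n$, take a small $Q\in\cF$ containing $P_n\cup\{x\}$ and a reflection $\rho$ of $Q$. Let $g_n$ be an automorphism that agrees with $(n+1)\id-n\rho$ on $Q$. Put $P_{n+1}=\rho[Q]$ and $u_{n+1}=u_n-n\cdot n!\,\rho(x)$. Then $g_n$ fixes $P_n$ pointwise and
\[g_n(u_n+n!\,x)=u_{n+1}+(n+1)!\,x.\]

Let $P=\bigcup_nP_n\in\cF$ and $k_n=g_{n-1}\cdots g_0$, so that $k_n(x)=u_n+n!\,x$. The maps $k_n^{-1}\restr P_n$ form a chain, and their union extends to an automorphism $k$. Put $w=k^{-1}(x)$ and $\phi_n=k_nk$. Then $\phi_n$ fixes $P_n$ pointwise and $\phi_n(w)=u_n+n!\,x$. In particular $w-u_n\in n!H$.

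Take a small $Q^*\in\cF$ containing $x$ and all $\phi_n[P]$, and a reflection $\rho^*$ of $Q^*$. Put $v=x-\rho^*(x)$ and $d_n=(\id-\rho^*)\phi_n$. Then
\[x-v\in Y,\qquad d_n[P_n]=0,\qquad d_n(w)=n!\,v.\]

\underline{Claim}: Let $h_n$ be endomorphisms of $H$ with $h_n[P_n]=0$, and let $h=\sum_nh_n:P\to H$. If $\id+h$ is a pure embedding on $P$, then $\sum_nh_n(w)$ converges to an element of $H$.

\underline{Proof of Claim}: Extend $\id+h$ to an automorphism $g$. Modulo $m!H$,
\[g(w)-w\equiv h(u_m)=\sum_{n<m}h_n(u_m)\equiv\sum_{n<m}h_n(w).\]
So the series converges to $g(w)-w$. This proves the Claim.\smallskip

(1) Write a given $r\in\wh\Z$ as $\sum_nc_nn!$ with $c_n\in\Z$, and take $h_n=c_nd_n$. Suppose $y\in P$ and $y+h(y)\in qH$. We have $h(y)=y^*-\rho^*(y^*)$ for some $y^*\in Q^*$. Then $y^*\in Y+qH$, so $h(y)\in qH$ by \eqref{cong}, and hence $y\in qH$. The Claim gives $rv\in H$. Thus $v\in X$ and $x\in Y+X$.

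(2) We show that $z=\psi(x)$ lies in $H$. Choose a countable pure $X_0\le X$ with $z\in\wh X_0$. After composing $\psi$ with a reflection, we may assume $X_0\subseteq Y$. Carry out the construction above with $X_0\subseteq P_0$. Then $\psi(v)=z$.

Each nonzero component $v_p\in\wh H_p$ is a power of $p$ times a generator $v'_p$ of a rank one summand. Put $v'_p=0$ if $v_p=0$. This gives $v'\in\wh H$ and $\ell:\wh H\to\wh\Z$ with $v=\ell(v)v'$. For $z'=\psi(v')$ we get $z=\ell(v)z'$, and $z'\in\wh X_0$ by purity in each component. Write $z'=\sum_nn!\,z_n$ with $z_n\in X_0$, and put
\[h_n(y)=\ell(d_n(y))z_n\in X.\]
Then $h$ vanishes on $P_0$, and $h[P]\subseteq P_0+qH$ for every prime $q$. If $y\in P$ and $y+h(y)\in qH$, then $y\in P_0+qP$, so $h(y)\in qH$ and $y\in qH$. By the Claim, $z=\sum_nh_n(w)\in H$.
\end{proof}

\begin{lemma}\label{split}
There is a decomposition $H=Y\oplus C$, with projection $\pi:H\to Y$, such that:
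\begin{enumerate}
\item $\pi[M]$ lies in the closure of $M\cap Y$.
\item $C\cong C\oplus C$, and hence $H\cong H\oplus C$.
\item $C$ is the union of an increasing chain of direct summands $C_{<\alpha}$ $(\alpha<\theta)$, where $C_{<\alpha+1}=C_{<\alpha}\oplus C_\alpha$ and $C_\alpha\cong C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M^-=M\cap Y$. By Lemma \ref{limits}(1), $|M/(M\cap X)|\le\theta$, so $M=M^-+(M\cap X)$ by elementarity. Elementarity and purity also give $M\cap(Y+pH)=M^-+pM$ for each prime $p$. Hence we can choose a subset of $M\cap X$ lifting a basis of $M/(M^-+pM)$, and extend it to a set $B_p\subseteq X$ lifting a basis of $H/(Y+pH)$.

Let $E_p$ be the closed submodule of $\wh H_p$ generated by the $p$-components of $B_p$, and let $E=\prod_pE_p\subseteq\wh X$. Then
\[\wh H=\wh Y\oplus E,\qquad\wh M\subseteq\wh{M^-}\oplus E.\]
By Lemma \ref{limits}(2), the projection onto $E$ maps $H$ into $H$. Moreover $H\cap\wh Y=Y$, because $\cX$ is closed under countable sequences. So $H=Y\oplus C$ with $C=H\cap E$, and (1) holds.

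Lemma \ref{limits}(2) also applies to this projection followed by any endomorphism of $E$. Thus every endomorphism of $E$ maps $C$ into $C$. If $|H/pH|\le\theta$, then $B_p=\emptyset$ by elementarity, and otherwise $|B_p|>\theta$. So $E$ is isomorphic both to $E\oplus E$ and to the completion of $\bigoplus_{\alpha<\theta}E$. The injections and projections of these decompositions are endomorphisms of $E$, so they restrict to $C$.

The first decomposition gives (2). In the second, let $C_{<\alpha}$ and $C_\alpha$ consist of the elements of $C$ supported below $\alpha$ and at $\alpha$, respectively. Supports are countable and $\operatorname{cf}(\theta)>\omega$, which gives (3).
\end{proof}

\begin{lemma}\label{zfc}
If $a,b\in H$ are conjugate over every subset of $M$ of size at most $\theta$, then they are conjugate over $M$.
\end{lemma}

\begin{proof}
Choose $\cX$ with $a,b\in Y$. Let $g$ be an automorphism that fixes $M\cap Y$ pointwise and sends $a$ to $b$. By continuity and Lemma \ref{split}(1), it fixes $\pi[M]$ pointwise. The pure embeddings
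\[(g\pi,\id-\pi),\ (\pi,\id-\pi):H\longrightarrow H\oplus C\cong H\]
agree on $M$, and the first sends $a$ where the second sends $b$. Restrict both to a member of $\cF$ of size at most $\chi$ containing $M\cup\{a,b\}$, and extend the restrictions to automorphisms $g_1,g_2$. Then $g_2^{-1}g_1$ is as required.
\end{proof}

The next proposition lets us adjust the $C$-component of an embedding.

\begin{prop}\label{adjust}
Let $P\subseteq Q$ be members of $\cF$ of size at most $\theta$.
\begin{enumerate}
\item Every homomorphism from $P$ to a direct summand of $C$ extends to a homomorphism from $H$ to that summand.
\item Let $G:Q\to H$ be a pure embedding, and let $f:Q\to H$ be a homomorphism such that $\pi f=\pi G$ and $f\restr P$ is a pure embedding. There is $d:Q\to C$ vanishing on $P$ such that $(f,d):Q\to H\oplus C$ is a pure embedding.
\end{enumerate}
\end{prop}

\begin{proof}
(1) It suffices to treat $d:P\to C$. Both $(\id,0)$ and $(\id,d)$ are pure embeddings of $P$ into $H\oplus C\cong H$. By (F3), an automorphism $g$ of $H\oplus C$ carries the first to the second. The second component of $y\mapsto g(y,0)$ extends $d$.

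(2) Take an automorphism $g$ of $H$ with $gf=G$ on $P$, and put $d=(\id-\pi)(G-gf)$. The pure embedding $G=\pi f+(\id-\pi)gf+d$ factors through $(f,d)$, so $(f,d)$ is a pure embedding.
\end{proof}

\begin{lemma}\label{diamond}
Assume $\theta$ is regular and $\diamondsuit_S$ holds for all stationary $S\subseteq\theta$. If $a,b\in H$ are conjugate over every subset of $M$ of size less than $\theta$, then they are conjugate over $M$.
\end{lemma}

\begin{proof}
By Lemma \ref{zfc} and (F2), we may assume $|M|=\theta$. Take $N\in\cF$ of size $\theta$ containing $M\cup\{a,b\}$, and choose $\cX$ with $N\subseteq Y$. Write $M$ and $N$ as unions of continuous chains $(M_\alpha)_{\alpha<\theta}$ and $(N_\alpha)_{\alpha<\theta}$ of members of $\cF$ of size less than $\theta$, with $M_\alpha\subseteq N_\alpha$ and $a,b\in N_0$.

An \emph{$\alpha$-pair} is a pair of pure embeddings $F^1,F^2:N_\alpha\to H$ that agree on $M_\alpha$. Call $\alpha$ \emph{bad} if, for some $\beta>\alpha$, some $\alpha$-pair does not extend to a $\beta$-pair.

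Suppose the bad ordinals form a nonstationary set. Passing to a club, we may assume there are none. By hypothesis there is a $0$-pair with $F^1(a)=F^2(b)$. Extend it step by step, taking unions at limits. We obtain pure embeddings of $N$ that agree on $M$, and (F3) finishes the proof.

So suppose the bad ordinals form a stationary set. After passing to a club and reindexing, we have a stationary set $S$ such that for each $\alpha\in S$ some $\alpha$-pair does not extend to an $(\alpha+1)$-pair. We derive a contradiction.\smallskip

\underline{Claim 1}: For all $\alpha$ in a club, every homomorphism $M_{\alpha+1}\to C$ vanishing on $M_\alpha$ extends to a homomorphism $N_{\alpha+1}\to C$ vanishing on $N_\alpha$.

\underline{Proof of Claim 1}: Let $d_\alpha:M_{\alpha+1}\to C_\alpha\cong C$ be a counterexample at $\alpha$ if there is one, and $0$ otherwise. Build a continuous chain of homomorphisms $c_\alpha:M_\alpha\to C_{<\alpha}$ with $c_0=0$. To get $c_{\alpha+1}$, extend $c_\alpha$ to a map $M_{\alpha+1}\to C_{<\alpha}$ by Proposition \ref{adjust}(1), and add $d_\alpha$. Extend the union to $c:N\to C$. For all $\alpha$ in a club, $c[N_\alpha]\subseteq C_{<\alpha}$. For such $\alpha$, compose $c$ with a projection $C\to C_\alpha$ vanishing on $C_{<\alpha}$. The result extends $d_\alpha$ and vanishes on $N_\alpha$. This proves Claim 1.\smallskip

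Shrink $S$ so that it lies in this club.\smallskip

\underline{Claim 2}: Let $\alpha\in S$ and let $(F^1,F^2)$ be an $\alpha$-pair. Suppose $G^1,G^2:N_{\alpha+1}\to H$ are pure embeddings such that $\pi G^i$ extends $\pi F^i$ and $\pi G^1=\pi G^2$ on $M_{\alpha+1}$. Then $(F^1,F^2)$ extends to an $(\alpha+1)$-pair.

\underline{Proof of Claim 2}: Extend $(\id-\pi)F^i$ to $c^i:N_{\alpha+1}\to C$. The difference $c^1-c^2$ vanishes on $M_\alpha$. By Claim 1, we may change $c^2$ by a map vanishing on $N_\alpha$ so that $c^1=c^2$ on $M_{\alpha+1}$. Then the maps $f^i=\pi G^i+c^i$ extend $F^i$ and agree on $M_{\alpha+1}$.

By Proposition \ref{adjust}(2), there are $d^i:N_{\alpha+1}\to C$ vanishing on $N_\alpha$ such that $(f^i,d^i)$ is a pure embedding. The two maps
\[(f^i,d^1,d^2):N_{\alpha+1}\to H\oplus C\oplus C\]
are pure embeddings, extend $(F^i,0,0)$, and agree on $M_{\alpha+1}$. By Lemma \ref{split}(2), (F2) and (F3), there is an isomorphism $H\oplus C\oplus C\to H$ sending $(y,0,0)$ to $y$ for all $y$ in the images of $F^1$ and $F^2$. Composing with it proves Claim 2.\smallskip

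By $\diamondsuit_S$, there are functions $e_\alpha:N_\alpha\to Y$ $(\alpha\in S)$ such that every function $N\to Y$ extends some $e_\alpha$. We build a continuous chain of pure embeddings $h_\alpha:M_\alpha\to Y\oplus C_{<\alpha}$, starting with the inclusion.

Given $h_\alpha$, call $\alpha$ \emph{active} if $\alpha\in S$, $e_\alpha$ extends $\pi h_\alpha$, and $e_\alpha=\pi F^1_\alpha$ for some pure embedding $F^1_\alpha:N_\alpha\to H$. By (F3), automorphisms of $H$ act transitively on the pure embeddings of $N_\alpha$. So for active $\alpha$ we can choose $F^2_\alpha$ such that $(F^1_\alpha,F^2_\alpha)$ is an $\alpha$-pair with no extension to an $(\alpha+1)$-pair.

Let $G_\alpha:N_{\alpha+1}\to H$ be a pure embedding that extends $F^2_\alpha$ if $\alpha$ is active, and extends $h_\alpha$ otherwise. In both cases $\pi G_\alpha$ extends $\pi h_\alpha$. Extend $(\id-\pi)h_\alpha$ to $c:M_{\alpha+1}\to C_{<\alpha}$. Proposition \ref{adjust}(2) gives $d:M_{\alpha+1}\to C_\alpha$ vanishing on $M_\alpha$ such that
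\[h_{\alpha+1}=(\pi G_\alpha\restr M_{\alpha+1})+c+d\]
is a pure embedding. It extends $h_\alpha$.

Finally, extend $\bigcup_\alpha h_\alpha$ to a pure embedding $G:N\to H$, and take $\alpha\in S$ such that $\pi G$ extends $e_\alpha$. Then $\alpha$ is active. Claim 2, applied to $G\restr N_{\alpha+1}$ and $G_\alpha$, shows that $(F^1_\alpha,F^2_\alpha)$ extends to an $(\alpha+1)$-pair. This contradicts its choice.
\end{proof}

We now return to AECs.

\begin{proof}[Proof of Theorem \ref{upper}]
Let $\sigma=\LS(\K)$. Consider two types over $M^+\in K$ that agree on all subsets of size at most $\theta$ in case (1), or of size less than $\theta$ in case (2). Put $\chi=|M^+|+\theta$, and realize the types by $a^+,b^+$ in a model $\fC$ as in Fact \ref{monster}. If either element lies in $M^+$, then $a^+=b^+$. So assume neither does.

Let $D$ be the divisible part of $\fC$. Write $M^+=M\oplus(M^+\cap D)$ and $\fC=H\oplus D$ with $M\subseteq H$. Well-order a basis of $D$, and let $D_\nu$ be the $\Q$-span of its first $\nu$ elements. Let $\cF$ consist of the pure subgroups $P$ of $H$ such that $P\oplus D_\nu\in K$ for some ordinal $\nu$. Then $H,M\in\cF$.

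We check Hypothesis \ref{hyp}. A chain in $\cF$ has a well-ordered cofinal subchain along which the least witnesses $\nu$ are nondecreasing, so its union is in $\cF$. The rest of (F1) is clear. For (F2), apply the L\"owenheim--Skolem axiom in $P\oplus D_\nu$ and project to $P$. For (F3), the same axiom gives a submodel $P\oplus D'$ of $\fC$ of size at most $\chi$, with $D'\le D$. Extend the given embedding by the identity on $D'$, then to an automorphism of $\fC$, and pass to $\fC/D\cong H$.

Write $a^+=a+d_a$ and $b^+=b+d_b$ with $a,b\in H$ and $d_a,d_b\in D$. By Fact \ref{monster}(2), applied modulo $D$, and Lemma \ref{zfc} or \ref{diamond}, some automorphism $g$ of $H$ fixes $M$ pointwise and sends $a$ to $b$.

If $a\notin M$, choose $\beta:H\to D$ vanishing on $M$ with $\beta(a)=d_b-d_a$. Then $y+d\mapsto g(y)+\beta(y)+d$ is an automorphism of $\fC$ over $M^+$ sending $a^+$ to $b^+$. If $a\in M$, then $a=b$ and $d_a,d_b\notin M^+\cap D$, so an automorphism of the vector space $D$ suffices. In both cases the two types are equal.
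\end{proof}

To see that GCH is not enough for Theorem \ref{upper}(2), we use the following result.

\begin{fact}[\cite{Sh81}; see also {\cite[Chapter XII]{EM}}]\label{ext}
If ZFC is consistent, so is ZFC${}+{}$GCH together with the existence of an $\aleph_1$-free group $W$ of size $\aleph_1$ with $\Ext(W,\Z)\cong\Q$.
\end{fact}

\begin{theorem}\label{gch}
If there is a group $W$ as in Fact \ref{ext}, then some AEC $(K,\le_p)$ of torsion-free groups with amalgamation and L\"owenheim--Skolem number $\aleph_0$ is not $\aleph_0$-tame.
\end{theorem}

\begin{proof}
By Lemmas \ref{aec} and \ref{tame}, it suffices to give an $(\aleph_0,\aleph_1)$-system over $\Z$. Write $W=B/A$ with $B$ free of size $\aleph_1$. Choose a countable free group $\Phi$ and $\epsilon:\Phi\to\Hom(A,\Z)$ inducing a surjection onto $\Ext(W,\Z)$. Put $G=\Phi\oplus\Hom(B,\Z)$, $I=\{*\}\sqcup A\sqcup B$ and
\[\gamma_*(s,t)=s,\qquad\gamma_a(s,t)=\epsilon(s)(a)+t(a)\quad(a\in A),\qquad\gamma_b(s,t)=t(b)\quad(b\in B).\]
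Let $G_u$ be the image of $\gamma_u$. Choose continuous chains $(A_\alpha)_{\alpha\le\omega_1}$ and $(B_\beta)_{\beta\le\omega_1}$ of direct summands, countable below $\omega_1$ and ending in $A$ and $B$. Let $\cS$ consist of the sets $A_\alpha$ and the sets $\{*\}\sqcup A_\alpha\sqcup B_\beta$ with $A_\alpha\le B_\beta$. Conditions (a) and (b) of Definition \ref{system} are clear.

For (c), a finitely solvable system on $A_\alpha$ is a homomorphism $A_\alpha\to\Z$. It extends to $A$, where it has the form $\epsilon(s)+t\restr A$. A finitely solvable system on $\{*\}\sqcup A_\alpha\sqcup B_\beta$ prescribes $s$ and a homomorphism $B_\beta\to\Z$, which extends to some $t:B\to\Z$. The equations indexed by $A_\alpha$ then hold because $A_\alpha\le B_\beta$.

For (d), let $S_0=A$ and choose $v$ such that $\epsilon(v)$ does not extend to $B$. The full system has no solution. For $\beta<\omega_1$, the group $B_\beta/(A\cap B_\beta)$ is free, so $-\epsilon(v)\restr(A\cap B_\beta)$ extends to $B_\beta$ and then to $B$. Hence every countable subsystem has a solution.
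\end{proof}

\begin{cor}\label{cor}
Consider AECs $(K,\le_p)$ of torsion-free groups with amalgamation.
\begin{enumerate}
\item Suppose $2^\sigma$ is regular and $\diamondsuit_S$ holds for all stationary $S\subseteq2^\sigma$. Then some such class with L\"owenheim--Skolem number $\sigma$ fails to be $(<\kappa)$-tame if and only if $2^\kappa\le2^\sigma$.
\item If $V=L$, every such class $\K$ is $\LS(\K)$-tame.
\item The statement that every such class with L\"owenheim--Skolem number $\aleph_0$ is $\aleph_0$-tame fails if $2^{\aleph_0}=2^{\aleph_1}$. If ZFC is consistent, the statement is independent of ZFC${}+{}$GCH.
\end{enumerate}
\end{cor}

\begin{proof}
Diamond at $\theta=2^\sigma$ implies $2^{<\theta}=\theta$, so $\kappa<\theta$ if and only if $2^\kappa\le2^\sigma$. Thus (1) follows from Theorems \ref{main} and \ref{upper}. If $V=L$, then $2^\sigma=\sigma^+$ and the hypothesis of (1) holds by Jensen's theorem, which gives (2). Part (3) follows from Theorem \ref{main} with $(\sigma,\kappa)=(\aleph_0,\aleph_1)$, from (2), and from Theorem \ref{gch}.
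\end{proof}

Our proof of Theorem \ref{upper} uses that every pure embedding between models is strong. We have not been able to remove this assumption.

\begin{question}
Assume $V=L$. Is every AEC $\K$ of torsion-free abelian groups with amalgamation $\LS(\K)$-tame, whatever its strong substructure relation?
\end{question}

\end{document}
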